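\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\geom}[1]{\lvert #1\rvert}
\newcommand{\blank}{{-}}

\begin{document}

\title{A topological proof of Corominas's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove a conjecture of Corominas [C. R. Acad. Sci. Paris S\'er.~I, 311:199--204, 1990] on the minimal obstructions to the fixed point property: if a finite connected poset has an automorphism without fixed points, and none of its proper retracts has one, then projections are its only idempotent monotone operations. The proof combines a topological argument of Larose and Z\'adori, in the form used by Meyer and Opr\v{s}al for the Hell--Ne\v{s}et\v{r}il theorem, with Roddy's method for finding fixed points in products. We also prove the analogous theorem for simplicial complexes. It implies that the fixed simplex property and the fixed clique property are preserved by finite products.
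\end{abstract}

\maketitle

\section{Introduction}

In 1990, Corominas \cite{Corominas90} studied the minimal obstructions to the fixed point property of finite posets.
A poset has the \emph{fixed point property} if each of its monotone self-maps has a fixed point.
A finite poset fails this property exactly when one of its retracts is \emph{automorphic}, i.e., has an automorphism without fixed points.
It is \emph{minimal automorphic} if it is automorphic and none of its proper retracts is. Crowns are the basic examples.
A poset $P$ is \emph{projective} if every monotone operation $f\colon P^n \to P$ that satisfies $f(x, \dots, x) = x$ is a projection.

Corominas conjectured that minimal automorphic posets are projective. The two-element antichain has to be excluded, and it is the only disconnected minimal automorphic poset. We prove the conjecture for operations of all arities.

\begin{theorem}[Corominas's conjecture] \label{thm:corominas}
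  Every connected minimal automorphic poset is projective.
\end{theorem}

Two of the main theorems on fixed points in finite posets are consequences of this statement, and both were proved without it.
The first is Roddy's solution of the finite product problem \cite{Roddy94}: the product of two finite posets with the fixed point property has this property too.
The second is the theorem of Larose and Z\'adori \cite{LaroseZ05} that a finite connected poset with a monotone Taylor operation has the fixed point property.
To our knowledge, the conjecture itself has remained open. One cannot expect to verify it from a simple list of obstructions, since deciding the fixed point property is coNP-complete \cite{DuffusG96}.

Our approach comes from the topological proof of the Hell--Ne\v{s}et\v{r}il dichotomy by Meyer and Opr\v{s}al \cite{MeyerO24}. They show that a Taylor operation makes a connected homomorphism complex contractible, and then apply the Lefschetz theorem to a symmetry of that complex.
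We show that on a minimal obstruction \emph{any} idempotent operation other than a projection is enough to reach the Lefschetz theorem. No identities beyond idempotence are needed.

The method also applies to simplicial complexes, where fixed points are replaced by fixed faces. The definitions are given in Section~\ref{sec:complexes}.

\begin{theorem} \label{thm:complexes}
  Every connected minimal automorphic simplicial complex is projective.
\end{theorem}

It follows that the fixed simplex property of finite complexes, and the fixed clique property of finite graphs, are preserved by products (Corollary~\ref{cor:cliques}).

\subsubsection*{A sketch of the proof}

We first recall the argument of \cite{MeyerO24}, which follows \cite{LaroseZ05}.
One takes a smallest counterexample $P$ to contractibility, and a binary idempotent operation $f$ on $P$ which is not a projection.
Fixing one variable of $f$ gives a self-map of $P$, called a \emph{slice}.
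No slice is onto, so a power of each slice is a retraction onto a smaller poset, which is contractible by minimality.
Hence the two slices induce nilpotent endomorphisms $r_1$ and $r_2$ of each homotopy group. Idempotence gives $r_1 + r_2 = 1$, and this forces the group to vanish.

Now let $P$ be minimal automorphic, and let $g$ be an automorphism without fixed points.
It is still true that no slice of $f$ is onto. However, all we know about the proper retracts of $P$ is that they have the fixed point property. This places no restriction on the homotopy type of a connected finite poset \cite{Barmak16}, so nilpotency has to come from somewhere else.

We get it from $g$. Put $h = g \circ f$. Every slice of $h$ has a fixed point, while the diagonal $h(x, x) = g(x)$ has none.
For $p \in P$ and a large $N$, consider the map
\[
  \varphi(y) = h(\blank, y)^N(p).
\]
Using Roddy's method, a fixed point of $\varphi$ can be moved along a path to a solution of $h(x, x) = x$.
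So $\varphi$ has no fixed point, and minimality makes it an automorphism.
Automorphisms of $P$ cannot be deformed, and it follows that $h(\blank, y)^N$ is a constant map. The same holds in the other variable. Thus the slices of $h$, rather than those of $f$, induce nilpotent maps $r_1$ and $r_2$.

The sum of these maps is induced by $g$. This is not yet a contradiction, because a sum of two nilpotent matrices can be invertible.
We use instead the identity $\varphi(y) = h(\varphi(y), y)$. In the lowest non-zero reduced homology group it reads
\[
  r_2 = (1 - r_1)\varphi_*,
\]
where the left-hand side is nilpotent and the right-hand side is invertible.
Therefore there is no such group, and the Lefschetz theorem gives a fixed point of $g$.

\subsubsection*{Earlier work on the conjecture}

Projectivity has been established for particular families of posets, such as crowns \cite{Corominas90} and certain braids \cite{DaveyNMP94}; see also \cite{PouzetRS96}.
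Larose studied the relation between binary operations and operations of higher arity in \cite{Larose91}, and minimal automorphic posets in \cite{Larose95}.
The strongest general result known to us is the one of Larose and Z\'adori \cite{LaroseZ05}. It excludes Taylor operations on a connected minimal automorphic poset, but says nothing about other idempotent operations.
Schr\"oder's book \cite{Schroder16} surveys the fixed point theory of posets.

Three of our ingredients are borrowed. The rigidity of automorphisms in Lemma~\ref{lem:rigid} goes back to Stong \cite{Stong66} and to Larose and Z\'adori \cite{LaroseZ97}.
Lemma~\ref{lem:transport} adapts Roddy's method \cite{Roddy94}, and we claim no credit for the idea of moving along a path by means of powers of slices.
Splitting an operation into a sum of slices, and passing to set-valued operations that satisfy inequalities, are taken from \cite{LaroseZ05} and \cite{MeyerO24}, respectively.
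The new step is the map $\varphi$, which ties these together: a fixed point of $\varphi$ feeds the combinatorial argument, and the absence of one feeds the topological argument.

\section{Preliminaries}

All posets are non-empty. They are finite, except in Lemma~\ref{lem:transport} and Corollary~\ref{cor:product}.
We write $1_P$ for the identity map of $P$, and $e^k$ for the $k$-th iterate of a map $e$. Products of posets, and sets of maps, are ordered coordinate-wise.

\subsection{Posets, retracts, and fixed points}

An \emph{endomorphism} of $P$ is a monotone map $P \to P$. An endomorphism of a finite poset which is onto is an automorphism, since its inverse is one of its powers.
A \emph{retract} of $P$ is the image of an endomorphism $r$ with $r^2 = r$. A retract of a retract of $P$ is a retract of $P$, and retracts inherit the fixed point property.

A \emph{path} of length $m$ is a sequence $p_0, \dots, p_m$ in which consecutive elements are comparable. Repetitions are allowed. A poset is \emph{connected} if any two of its elements are joined by a path.

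\begin{lemma} \label{lem:comparable}
  Let $e$ and $e'$ be comparable endomorphisms of a finite poset. If $e$ has a fixed point, then so does $e'$.
\end{lemma}

\begin{proof}
  Suppose that $e \leq e'$ and $e(x) = x$. Then $x \leq e'(x) \leq e'(e'(x)) \leq \cdots$, and this sequence stabilises at a fixed point of $e'$. The other case is dual.
\end{proof}

\begin{lemma} \label{lem:minimal}
  Let $P$ be a finite poset.
  \begin{enumerate}
    \item If $P$ lacks the fixed point property, then it has a minimal automorphic retract.
    \item If $P$ is minimal automorphic, then every endomorphism of $P$ without fixed points is an automorphism.
    \item If $P$ is minimal automorphic and disconnected, then it is a two-element antichain.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $e$ be an endomorphism without fixed points, and choose $k \geq 1$ with $e^{2k} = e^k$. The retract $Q = e^k(P)$ is mapped into itself by $e$, and $e^k$ is the identity on $Q$. So $e$ restricts to an automorphism of $Q$, and $Q$ is automorphic.
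  For (1), take an automorphic retract of the smallest size. For (2), observe that minimality gives $Q = P$.
  For (3), a disconnected poset retracts onto any two elements chosen from different components, and this retract is automorphic.
\end{proof}

\subsection{Operations and their slices}

An operation $f\colon P^n \to P$ is \emph{idempotent} if $f(x, \dots, x) = x$ for all $x \in P$.
A \emph{slice of $f$ in position $i$} is a map of the form
\[
  x \mapsto f(c_1, \dots, c_{i-1}, x, c_{i+1}, \dots, c_n),
\]
and the elements $c_j$ are its \emph{parameters}. The slices of a binary operation $h$ are denoted by $h(\blank, y)$ and $h(x, \blank)$.

Let $f$ be monotone. Replacing one parameter by a comparable element replaces the slice by a comparable slice. Consequently, if $P$ is connected, then any two slices in the same position are joined by a path of endomorphisms.

The next lemma holds for all connected ramified posets; see \cite[Section~3]{MeyerO24}. In our case it has a direct proof.

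\begin{lemma} \label{lem:rigid}
  Let $P$ be a connected minimal automorphic poset, and let $f\colon P^n \to P$ be monotone. If some slice of $f$ in position $i$ is onto, then $f$ depends only on its $i$-th variable. In particular, if $f$ is also idempotent, then it is a projection.
\end{lemma}

\begin{proof}
  Let $g$ be an automorphism without fixed points, and let $u$ be an endomorphism comparable to $1_P$. Then $gu$ is comparable to $g$, so it has no fixed point by Lemma~\ref{lem:comparable}.
  By Lemma~\ref{lem:minimal}(2), $gu$ is an automorphism, and hence so is $u$. Choose $k \geq 1$ with $u^k = 1_P$. The sequence $x, u(x), \dots, u^k(x) = x$ is monotone for each $x$, which shows that $u = 1_P$.

  If an endomorphism $e'$ is comparable to an automorphism $e$, then applying the above to $u = e^{-1}e'$ gives $e' = e$. A slice that is onto is an automorphism, and it is joined by a path to every other slice in the same position. Hence all these slices are equal.
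\end{proof}

\subsection{Homology and a fixed-point theorem}

Let $\geom P$ be the geometric realization of the simplicial complex whose faces are the chains of $P$. We write $H_d(P)$ for the $d$-th homology of $\geom P$ with rational coefficients, and $e_*$ for the linear map induced by a monotone map $e$.
We use the following standard facts.
\begin{itemize}
  \item We have $(ee')_* = e_*e'_*$, and a constant map induces $0$ on $H_d$ for $d \geq 1$.
  \item Comparable monotone maps have homotopic realizations, so they induce the same map on homology; see, e.g., \cite[Section~2]{MeyerO24}.
  \item The space $\geom{P \times Q}$ is homeomorphic to $\geom P \times \geom Q$ \cite{Walker88}. By the K\"unneth formula \cite[Section~3.B]{Hatcher02}, it follows that
  \[
    H_d(P \times Q) \cong \bigoplus_{i + j = d} H_i(P) \otimes H_j(Q).
  \]
\end{itemize}

We call $P$ \emph{acyclic} if it is connected and $H_d(P) = 0$ for all $d \geq 1$.

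\begin{theorem}[Baclawski and Bj\"orner \cite{BaclawskiB79}] \label{thm:lefschetz}
  Every finite acyclic poset has the fixed point property.
\end{theorem}

\begin{proof}
  The realization of an endomorphism $e$ has Lefschetz number $1$, so it fixes a point of $\geom P$ \cite[Theorem~2C.3]{Hatcher02}. This point lies in the interior of the simplex spanned by some chain $C$. Its image lies in the interior of the simplex spanned by $e(C)$. Therefore $e(C) = C$, and $e$ fixes the least element of $C$.
\end{proof}

\section{Slices and acyclicity of finite posets}

This section contains the technical part of the paper. Its main result does not assume minimality, which will let us use it both for posets and for simplicial complexes.

\begin{theorem} \label{thm:slices}
  Let $P$ be a finite connected poset with $n$ elements, let $N = n^2$, and let $h\colon P^2 \to P$ be monotone.
  \begin{enumerate}
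    \item Suppose that there are $p, y \in P$ such that $h(\blank, y)$ has a fixed point and $h(\blank, y)^N(p) = y$. Then $h(x, x) = x$ for some $x \in P$.
    \item Suppose that there are $a, b \in P$ such that $h(\blank, b)^N$ and $h(a, \blank)^N$ are constant, and that $P$ has an automorphism $\varphi$ with
    \[
      \varphi(y) \leq h(\varphi(y), y) \quad\text{for all } y \in P.
    \]
    Then $P$ is acyclic.
  \end{enumerate}
\end{theorem}

We prove one lemma for each part. The first is combinatorial, and we state it for possibly infinite posets since this costs nothing.

\begin{lemma} \label{lem:transport}
  Let $A$ be a poset whose chains have at most $\ell$ elements, and let $Y$ be a poset which is finite or has the fixed point property. Let $F\colon A \times Y \to A$ and $G\colon A \times Y \to Y$ be monotone, and write $F_y = F(\blank, y)$.
  Suppose that $y \in Y$ and a path $p_0, \dots, p_m$ in $A$ satisfy
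  \[
    F_y(p_m) = p_m \quad\text{and}\quad G\bigl(F_y^{\ell m}(p_0), y\bigr) = y.
  \]
  Then there is $(x, z) \in A \times Y$ with $F(x, z) = x$ and $G(x, z) = z$.
\end{lemma}

\begin{proof}
  First, we note that if $\Psi\colon Y \to Y$ is monotone and $y \leq \Psi(y)$, then $\Psi$ has a fixed point $y' \geq y$. If $Y$ is finite, it suffices to iterate $\Psi$. Otherwise, consider the map that agrees with $\Psi$ on $\{z : z \geq y\}$ and sends all other elements to $y$. It is monotone, so it has a fixed point. All its values are above $y$, so this is a fixed point of $\Psi$ above $y$.

  We proceed by induction on $m$. For $m = 0$, the pair $(p_0, y)$ is as required.
  Let $m \geq 1$. The hypotheses do not change when both orders are reversed, so we may assume that $p_0 \leq p_1$. The map
  \[
    \Psi(z) = G\bigl(F_z^{\ell m}(p_1), z\bigr)
  \]
  is monotone, and $\Psi(y) \geq G(F_y^{\ell m}(p_0), y) = y$. Let $y' \geq y$ be a fixed point of $\Psi$, and put
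  \[
    p'_i = F_{y'}^{\ell}(p_{i+1}) \quad\text{for } i = 0, \dots, m - 1.
  \]
  This is a path of length $m - 1$ because $F_{y'}^\ell$ is monotone.

  We have $p_m = F_y(p_m) \leq F_{y'}(p_m)$. So the iterates of $p_m$ under $F_{y'}$ increase, and they stabilise within $\ell$ steps. This gives $F_{y'}(p'_{m-1}) = p'_{m-1}$. Furthermore,
  \[
    G\bigl(F_{y'}^{\ell(m-1)}(p'_0), y'\bigr) = G\bigl(F_{y'}^{\ell m}(p_1), y'\bigr) = \Psi(y') = y'.
  \]
  Hence the induction hypothesis applies to $y'$ and $p'_0, \dots, p'_{m-1}$.
\end{proof}

The second lemma says that, on the lowest non-zero homology group, an operation acts as the sum of its slices. It plays the role that the decomposition on homotopy groups plays in \cite{LaroseZ05, MeyerO24}. Homology has the advantage that we need neither base points nor commutativity of the fundamental group.

\begin{lemma} \label{lem:additive}
  Let $P$ be a finite connected poset which is not acyclic, and let $d \geq 1$ be the least integer with $H_d(P) \neq 0$. Let $f\colon P^n \to P$ be monotone.
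  Then all slices of $f$ in position $i$ induce the same endomorphism $r_i$ of $H_d(P)$. Moreover, if $u_1, \dots, u_n$ are endomorphisms of $P$ and $w(x) = f(u_1(x), \dots, u_n(x))$, then
  \[
    w_* = r_1 (u_1)_* + \dots + r_n (u_n)_* \quad\text{on } H_d(P).
  \]
\end{lemma}

\begin{proof}
  Slices in the same position are joined by a path, so they induce the same map.

  Fix $c \in P$. Let $\iota_i\colon P \to P^n$ put its argument in position $i$ and $c$ in all other positions, and let $\pi_i\colon P^n \to P$ be the $i$-th projection.
  On $H_d(P)$, the map $(\pi_j \iota_i)_*$ is the identity if $i = j$, and zero otherwise. Hence the linear map
  \[
    H_d(P)^n \to H_d(P^n), \qquad (v_1, \dots, v_n) \mapsto \sum_i (\iota_i)_* v_i
  \]
  has the left inverse $((\pi_1)_*, \dots, (\pi_n)_*)$.
  By the K\"unneth formula and the choice of $d$, its domain and codomain have the same finite dimension. So the left inverse is an inverse, that is, $\sum_i (\iota_i)_* (\pi_i)_*$ is the identity of $H_d(P^n)$.

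  Put $u = (u_1, \dots, u_n)\colon P \to P^n$. Since $f\iota_i$ is a slice in position $i$, we get
  \[
    w_* = f_* u_* = \sum_i (f\iota_i)_* (\pi_i u)_* = \sum_i r_i (u_i)_*. \qedhere
  \]
\end{proof}

We can now prove the main theorem of this section.

\begin{proof}[Proof of Theorem~\ref{thm:slices}]
  For (1), join $p$ to a fixed point of $h(\blank, y)$ by a path. By repeating elements, we may assume that the path has length exactly $n$.
  Apply Lemma~\ref{lem:transport} with $A = Y = P$, $\ell = m = n$, $F = h$, and $G(x, z) = x$. We obtain $x$ and $z$ such that $h(x, z) = x$ and $x = z$.

  For (2), suppose that $P$ is not acyclic. Let $d$, $r_1$, and $r_2$ be given by Lemma~\ref{lem:additive} for the operation $h$.
  The maps $r_1$ and $r_2$ are induced by $h(\blank, b)$ and $h(a, \blank)$, so $r_1^N = r_2^N = 0$.
  The endomorphism $y \mapsto h(\varphi(y), y)$ is comparable to $\varphi$. Lemma~\ref{lem:additive} therefore gives $\varphi_* = r_1 \varphi_* + r_2$, that is,
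  \[
    r_2 = (1 - r_1) \varphi_*.
  \]
  The map $1 - r_1$ has the inverse $1 + r_1 + \dots + r_1^{N-1}$, and $\varphi_*$ is invertible because $\varphi$ is an automorphism. So $r_2$ is both invertible and nilpotent, contradicting $H_d(P) \neq 0$.
\end{proof}

The following consequence of Lemma~\ref{lem:additive} will take us from binary operations to operations of any arity.

\begin{corollary} \label{cor:constant-slices}
  Let $P$ be a finite connected poset, and let $f\colon P^n \to P$ be a monotone operation with $f(x, \dots, x) \geq x$ for all $x \in P$. If $f$ has a constant slice in every position, then $P$ is acyclic.
\end{corollary}

\begin{proof}
  Otherwise, apply Lemma~\ref{lem:additive} with $u_1 = \dots = u_n = 1_P$. Then $w \geq 1_P$, so $w_*$ is the identity of the non-zero space $H_d(P)$. But $w_* = r_1 + \dots + r_n = 0$.
\end{proof}

\section{Proof of Corominas's conjecture}

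We now prove Theorem~\ref{thm:corominas}, beginning with binary operations.

\begin{proposition} \label{prop:binary}
  Every binary idempotent monotone operation on a connected minimal automorphic poset is a projection.
\end{proposition}

\begin{proof}
  Let $P$ be such a poset, and let $g$ be an automorphism of $P$ without fixed points. Suppose that $f\colon P^2 \to P$ is idempotent, monotone, and not a projection. Put $h = g \circ f$. Then $h(x, x) = g(x) \neq x$ for all $x \in P$.

  By Lemma~\ref{lem:rigid}, no slice of $f$ is onto. Hence no slice of $h$ is onto, and by Lemma~\ref{lem:minimal}(2) every slice of $h$ has a fixed point.

  Let $N$ be as in Theorem~\ref{thm:slices}, and fix $p \in P$. Consider the monotone maps
  \[
    k(x, y) = h(\blank, y)^N(x) \quad\text{and}\quad \varphi(y) = k(p, y).
  \]
  By Theorem~\ref{thm:slices}(1), $\varphi$ has no fixed point. It is therefore an automorphism, by Lemma~\ref{lem:minimal}(2).
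  Since $\varphi$ is a slice of $k$ in the second position, Lemma~\ref{lem:rigid} shows that $k$ does not depend on $x$.
  In other words, $h(\blank, y)^N$ is the constant map with value $\varphi(y)$. It follows that
  \[
    h(\varphi(y), y) = h(\blank, y)^{N+1}(p) = h(\blank, y)^N\bigl(h(p, y)\bigr) = \varphi(y).
  \]
  The same argument, applied to $(x, y) \mapsto f(y, x)$ in place of $f$, shows that $h(x, \blank)^N$ is constant for every $x \in P$.

  All assumptions of Theorem~\ref{thm:slices}(2) are now satisfied, so $P$ is acyclic. By Theorem~\ref{thm:lefschetz}, $g$ has a fixed point, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:corominas}]
  Let $P$ be connected and minimal automorphic, and let $f\colon P^n \to P$ be idempotent and monotone. For each $i$, the operation
  \[
    f_i(x, y) = f(y, \dots, y, x, y, \dots, y),
  \]
  where $x$ stands in position $i$, is a projection by Proposition~\ref{prop:binary}.
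  If every $f_i$ were the projection onto $y$, then $f$ would have a constant slice in every position. By Corollary~\ref{cor:constant-slices} and Theorem~\ref{thm:lefschetz}, $P$ would have the fixed point property, which it does not.
  So some $f_i$ is the projection onto $x$. Then $1_P$ is a slice of $f$, and $f$ is a projection by Lemma~\ref{lem:rigid}.
\end{proof}

Together with Lemma~\ref{lem:minimal}, this gives a description of the obstructions to the fixed point property.

\begin{corollary} \label{cor:obstructions}
  A finite poset has the fixed point property if and only if it is connected and has no retract which is both automorphic and projective.
\end{corollary}

\begin{proof}
  A disconnected poset retracts onto a two-element antichain, and the fixed point property is inherited by retracts. So the conditions are necessary.
  Conversely, a connected poset without the fixed point property has a minimal automorphic retract. This retract is connected, and hence projective.
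\end{proof}

In the next statement, retracts are taken up to isomorphism.

\begin{corollary} \label{cor:irreducible}
  If a connected minimal automorphic poset $P$ is a retract of $Q_1 \times \dots \times Q_n$, then it is a retract of one of the factors.
\end{corollary}

\begin{proof}
  Let $s_i\colon P \to Q_i$ and $r\colon Q_1 \times \dots \times Q_n \to P$ be monotone maps such that $r(s_1(x), \dots, s_n(x)) = x$ for all $x$.
  The operation $r(s_1(x_1), \dots, s_n(x_n))$ is idempotent, so it is a projection, say onto $x_1$. For any $c \in P$, the map $q \mapsto r(q, s_2(c), \dots, s_n(c))$ is then a left inverse of $s_1$.
\end{proof}

\section{Simplicial complexes and graphs} \label{sec:complexes}

In this section, we prove Theorem~\ref{thm:complexes}. Simplicial complexes are finite and non-empty, and their faces are non-empty sets of vertices.
The \emph{product} $K \times L$ has as its faces the non-empty subsets of the sets $\sigma \times \tau$, where $\sigma$ is a face of $K$ and $\tau$ is a face of $L$.
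Thus an operation $f$ on the vertices of $K$ is a simplicial map $K^n \to K$ exactly when
\[
  \hat f(\sigma_1, \dots, \sigma_n) = \{ f(x_1, \dots, x_n) : x_1 \in \sigma_1, \dots, x_n \in \sigma_n \}
\]
is a face for all faces $\sigma_1, \dots, \sigma_n$. In that case $\hat f$ is a monotone operation on the \emph{face poset} of $K$, which consists of the faces ordered by inclusion. As in \cite{MeyerO24}, identities satisfied by $f$ become inequalities for $\hat f$. The face poset is connected if and only if $K$ is.

A \emph{fixed face} of a simplicial map $e\colon K \to K$ is a fixed point of $\hat e$.
The complex $K$ has the \emph{fixed simplex property} if each such map has a fixed face.
A \emph{retract} of $K$ is the subcomplex induced on the image of a simplicial map $r\colon K \to K$ with $r^2 = r$. Retracts inherit the fixed simplex property.
We say that $K$ is \emph{automorphic} if it has an automorphism without fixed faces, and \emph{minimal automorphic} if in addition none of its proper retracts is automorphic.
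It is \emph{projective} if all idempotent simplicial maps $K^n \to K$ are projections.

\begin{lemma} \label{lem:complex-rigid}
  Let $K$ be a simplicial complex.
  \begin{enumerate}
    \item If $K$ lacks the fixed simplex property, then it has a minimal automorphic retract.
    \item If $K$ is minimal automorphic, then every simplicial self-map of $K$ without fixed faces is an automorphism.
    \item If $K$ is connected and minimal automorphic, and a simplicial map $f\colon K^n \to K$ has a slice in position $i$ which is onto, then $f$ depends only on its $i$-th variable.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $e$ be a simplicial self-map without fixed faces, and choose $k \geq 1$ with $e^{2k} = e^k$. As in Lemma~\ref{lem:minimal}, $e$ restricts to an automorphism of the retract given by $e^k$, so this retract is automorphic. This implies (1) and (2).

  For (3), let $e$ be a slice in position $i$ which is onto, and hence an automorphism. Since $K$ is connected, it is enough to show that $e' = e$ whenever $e'$ is obtained from $e$ by moving one parameter along an edge of $K$.
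  For each face $\sigma$, the set $e(\sigma) \cup e'(\sigma)$ is a face. So $u = e^{-1}e'$ has the property that $\sigma \cup u(\sigma)$ is a face.

  Suppose that $u(a) \neq a$ for some vertex $a$. Let $r$ map $a$ to $u(a)$ and fix all other vertices. Then $w(\sigma) = \sigma \cup r(\sigma)$ is a face for each face $\sigma$. Hence $r$ is simplicial, and $w$ is an endomorphism of the face poset.
  If $g$ is an automorphism of $K$ without fixed faces, then
  \[
    \hat g \leq \hat g w \geq \hat g \hat r.
  \]
  The map $gr$ is not onto, so it has a fixed face by (2). Using Lemma~\ref{lem:comparable} twice, we find a fixed face of $g$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complexes}]
  Let $K$ be connected and minimal automorphic, let $g$ be an automorphism without fixed faces, and let $P$ be the face poset of $K$. Since $\hat g$ has no fixed point, $P$ is not acyclic.

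  Suppose first that $f\colon K^2 \to K$ is simplicial, idempotent, and not a projection, and put $h = g \circ f$.
  By Lemma~\ref{lem:complex-rigid}, no slice of $h$ is onto, and so each slice has a fixed face.
  For a face $\tau$ and a vertex $y \in \tau$, we have $\hat h(\blank, \tau) \geq \hat h(\blank, \{y\})$. Hence $\hat h(\blank, \tau)$ has a fixed point by Lemma~\ref{lem:comparable}.
  On the other hand, no face $\sigma$ satisfies $\hat h(\sigma, \sigma) = \sigma$, since this would give $g(\sigma) \subseteq \sigma$, and thus $g(\sigma) = \sigma$.

  Let $N$ be the number given for $P$ by Theorem~\ref{thm:slices}, and fix a vertex $p$. Define
  \[
    k(x, y) = h(\blank, y)^N(x), \qquad \varphi(y) = k(p, y), \qquad \Phi(\tau) = \hat h(\blank, \tau)^N(\{p\}).
  \]
  By induction on the number of iterations, $k(x, y) \in \hat h(\blank, \tau)^N(\sigma)$ whenever $x \in \sigma$ and $y \in \tau$. So $k$ is simplicial, and $\hat\varphi \leq \Phi$.
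  By Theorem~\ref{thm:slices}(1), $\Phi$ has no fixed point, and by Lemma~\ref{lem:comparable} neither has $\hat\varphi$.
  Lemma~\ref{lem:complex-rigid} now shows that $\varphi$ is an automorphism, and that $k$ does not depend on $x$.
  As in Proposition~\ref{prop:binary}, it follows that $h(\blank, y)^N$ is constant and that $h(\varphi(y), y) = \varphi(y)$. By symmetry, $h(x, \blank)^N$ is constant as well.

  In terms of $P$, the maps $\hat h(\blank, \{p\})^N$ and $\hat h(\{p\}, \blank)^N$ are constant, $\hat\varphi$ is an automorphism, and $\hat\varphi(\tau) \subseteq \hat h(\hat\varphi(\tau), \tau)$ for all faces $\tau$.
  By Theorem~\ref{thm:slices}(2), $P$ is acyclic. This contradiction shows that all binary idempotent simplicial operations on $K$ are projections.

  Now let $f\colon K^n \to K$ be simplicial and idempotent. Each of the binary operations $f(y, \dots, y, x, y, \dots, y)$ is a projection.
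  Suppose that all of them are projections onto $y$. Then the slices of $\hat f$ with all parameters equal to $\{p\}$ are constant. Since $\hat f(\sigma, \dots, \sigma) \supseteq \sigma$, Corollary~\ref{cor:constant-slices} would make $P$ acyclic.
  So the identity is a slice of $f$, and $f$ is a projection by Lemma~\ref{lem:complex-rigid}(3).
\end{proof}

A graph has the \emph{fixed clique property} if every self-map that sends adjacent vertices to adjacent or equal vertices maps some non-empty clique onto itself. This is the fixed simplex property of its clique complex.

\begin{corollary} \label{cor:cliques}
  If finite simplicial complexes $K$ and $L$ have the fixed simplex property, then so does $K \times L$.
  In particular, the strong product of two finite graphs with the fixed clique property has the fixed clique property.
\end{corollary}

\begin{proof}
  A disconnected complex retracts onto two isolated vertices, so $K$ and $L$ are connected, and hence so is $K \times L$.
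  If $K \times L$ lacked the fixed simplex property, it would have a connected minimal automorphic retract $C$. By Theorem~\ref{thm:complexes}, $C$ is projective.
  The proof of Corollary~\ref{cor:irreducible}, with simplicial maps in place of monotone maps, shows that $C$ is a retract of $K$ or of $L$. This is impossible since $C$ is automorphic.
  The statement about graphs follows because the clique complex of a strong product is the product of the clique complexes.
\end{proof}

\section{Conclusion}

We close with two consequences and two questions.

The first consequence concerns constraint satisfaction. By a theorem of Geiger \cite{Geiger68}, a non-empty relation on a finite structure has a primitive positive definition if and only if it is preserved by all polymorphisms of the structure.
The polymorphisms of a poset expanded by all singleton unary relations are its idempotent monotone operations.
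So, by Corollary~\ref{cor:obstructions}, a finite connected poset without the fixed point property has an automorphic retract on which \emph{every} non-empty relation is definable in this way from the order and the singletons.

The second consequence concerns infinite posets. Corollary~\ref{cor:irreducible} recovers Roddy's theorem for finite posets, and Lemma~\ref{lem:transport} gives a version in which both factors may be infinite.
A poset has \emph{finite height} if the sizes of its chains are bounded, and \emph{finite diameter} if there is $m$ such that any two of its elements are joined by a path of length $m$.

\begin{corollary} \label{cor:product}
  Let $A$ and $Y$ be posets with the fixed point property. If $A$ has finite height, and at least one of $A$ and $Y$ has finite diameter, then $A \times Y$ has the fixed point property.
\end{corollary}

\begin{proof}
  Let $(F, G)$ be an endomorphism of $A \times Y$, let $\ell$ bound the sizes of chains in $A$, and let $m$ bound the diameter of one of the factors. Fix $q \in Y$ and a fixed point $p$ of $F_q$.

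  For each $y \in Y$, some path of length $m$ joins $p$ to a fixed point of $F_y$. This is clear if $m$ bounds the diameter of $A$.
  Otherwise, take a path $q = y_0, \dots, y_m = y$, and define $p_0 = p$ and $p_i = F_{y_i}^\ell(p_{i-1})$. Inductively, $p_{i-1}$ is fixed by $F_{y_{i-1}}$, so it is comparable to $F_{y_i}(p_{i-1})$. Hence $p_i$ is a fixed point of $F_{y_i}$ comparable to $p_{i-1}$.

  The monotone map $y \mapsto G(F_y^{\ell m}(p), y)$ has a fixed point, and Lemma~\ref{lem:transport} applies to it.
\end{proof}

This does not settle the product problem for arbitrary posets. Can either of the two finiteness assumptions in Corollary~\ref{cor:product} be removed?

Finally, one may replace a single automorphism by a group. Suppose that a finite connected poset has a group of automorphisms without a common fixed point, and that none of its proper retracts has such a group. Must the poset be projective? Our proof does not answer this, because a finite group can act on an acyclic complex without a common fixed point.

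\end{document}
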